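\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\var}{\operatorname{\mathsf{var}}}
\newcommand{\Lip}{\operatorname{\mathsf{Lip}}}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of the central limit theorem for the excursion set
volumes of quasi-associated random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short self-contained proof is given of the uni- and multivariate central
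limit theorems (CLT) of Bulinski, Spodarev and Timmermann for the excursion
set volumes of stationary quasi-associated random fields on $\R^d$. Sampling
the field at random points yields a covariance inequality for overlapping
sets, and this inequality leads directly to a differential equation for the
characteristic function. No lattice approximation, block decomposition or
auxiliary CLT is used. The Gaussian case is treated as well.
\end{abstract}

\noindent\textit{Keywords:} central limit theorem; excursion sets;
quasi-association; random fields; Stein--Tikhomirov method.

\section{Introduction}

The volume of the region where a random field exceeds a given level is one of
the basic geometric characteristics of a random surface. To decide whether an
observed surface, such as that of a sheet of paper, agrees with a proposed
model, one has to know how this volume fluctuates in a large window. Bulinski,
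Spodarev and Timmermann \cite{BST} showed that the fluctuations are
asymptotically Gaussian, jointly for finitely many levels, if the field is
stationary and quasi-associated, has a bounded marginal density, and its
covariance function is $\mathrm{O}(\|t\|_2^{-\alpha})$ with $\alpha>3d$.

Their proof passes to a field on $\mathbb{Z}^d$ and then invokes the CLT for
$(BL,\theta)$-dependent lattice fields, \cite{BS}, Theorem 3.1.12. The same
theorem underlies the version for positively or negatively associated fields
described in \cite{Spodarev} and the CLT for Lebesgue integrals due to Kampf
\cite{Kampf}.

We prove Theorems 1 and 2 of \cite{BST} directly from the definition of
quasi-association. This definition concerns disjoint finite sets. However, if
an integral of the field is approximated by sampling at independent uniform
points, then these points almost surely avoid any given finite set. Hence the
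covariance inequality extends to integrals, with no disjointness requirement
left (Lemma~\ref{lem:sampling}). Two applications of it show that the
characteristic function nearly solves the Gaussian differential equation.

The other ingredients are known. The differential equation method is due to
Stein \cite{Stein} and Tikhomirov \cite{Tikhomirov}, and we split the integral
into a near and a far part in the manner of Bolthausen \cite{Bolthausen}. For
associated variables, methods of this kind were used in
\cite{Birkel,Bulinski95,GW}; for the normal approximation of quasi-associated
lattice fields, see \cite{BSuquet}. We keep from \cite{BST} the idea of
replacing indicators by Lipschitz functions. As in \cite{EVW}, we compare a
random variable with the Gaussian law of the same variance, so that the shape
of the window matters only for the limit of that variance.

Functional limit theorems and non-local characteristics of excursion sets are
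outside the scope of this note. For the use of quasi-association in these
problems, see \cite{Demichev} and \cite{McAuley}, respectively.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:clt} contains
the limit theorems with complete proofs. In Section~\ref{sec:discussion} the
argument is compared with the earlier ones, and Section~\ref{sec:open}
mentions a remaining question.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X=\{X(t),t\in\R^d\}$ is a real-valued, strictly stationary,
square-integrable random field with covariance function
$R(t)=\cov(X(0),X(t))$. As in \cite{BST}, it is jointly measurable in
$(t,\omega)$. We write $\nu_d$ for the Lebesgue measure and $B_\rho(t)$ for
the closed Euclidean ball of radius $\rho$ about $t$. The notation
$\cov(\xi,\eta)=\E\xi\eta-\E\xi\,\E\eta$ is also used for complex $\eta$.

\subsection{Dependence concepts for random fields}

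For a finite set $I\subset\R^d$, let $X_I$ be the vector $(X(t))_{t\in I}$.
Lipschitz constants $\Lip(\cdot)$ are taken with respect to the norm
$\|x\|_1=\sum_k|x_k|$.

\begin{definition}
The field $X$ is \emph{quasi-associated} ($X\in\mathsf{QA}$) if
\begin{equation}\label{eq:QA}
|\cov(F(X_I),G(X_J))|\le\Lip(F)\Lip(G)\sum_{t\in I}\sum_{s\in J}|R(s-t)|
\end{equation}
whenever $I,J\subset\R^d$ are finite and disjoint and $F,G$ are real Lipschitz
functions.
\end{definition}

The decay of dependence will be measured by
\[
\theta_\rho=\int_{\|t\|_2>\rho}|R(t)|\dd t,\qquad \rho\ge0 .
\]

\subsection{Excursion sets}

A \emph{window} is a bounded measurable set $W\subset\R^d$ with $\nu_d(W)>0$.

\begin{definition}
The \emph{excursion set} of $X$ in $W$ at the level $u\in\R$ is
$A_u(X,W)=\{t\in W: X(t)\ge u\}$.
\end{definition}

For a bounded Borel function $f:\R\to\R$, put
\[
S_W(f)=\frac{1}{\sqrt{\nu_d(W)}}\int_W\bigl(f(X(t))-\E f(X(0))\bigr)\dd t,
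\qquad C_f(t)=\cov\bigl(f(X(0)),f(X(t))\bigr).
\]
If $f(x)=\ind\{x\ge u\}$, then $S_W(f)$ is the centered and normalized volume
of $A_u(X,W)$. By the Fubini theorem and stationarity,
\begin{equation}\label{eq:var}
\E S_W(f)^2=\int_{\R^d}C_f(t)\,\frac{\nu_d(W\cap(W-t))}{\nu_d(W)}\dd t
\le\int_{\R^d}|C_f(t)|\dd t .
\end{equation}

\subsection{Growing sets}

\begin{definition}
Windows $W_n$ grow in the \emph{Van Hove sense} (are \emph{VH-growing}) if
$\nu_d(W_n)\to\infty$ and
$\nu_d(\partial W_n\oplus B_\rho(0))/\nu_d(W_n)\to0$ for every $\rho>0$. Here
$\oplus$ is Minkowski addition.
\end{definition}

If $s\in W_n$ and $s+t\notin W_n$, then the segment joining these points meets
$\partial W_n$, so $s\in\partial W_n\oplus B_{\|t\|_2}(0)$. Thus VH-growing
windows satisfy
\begin{equation}\label{eq:overlap}
\nu_d(W_n\cap(W_n-t))/\nu_d(W_n)\to1\qquad\text{for each }t\in\R^d .
\end{equation}

\section{Central limit theorem}\label{sec:clt}

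We work under one of the following conditions.
\begin{itemize}
\item[(A$'$)] $X\in\mathsf{QA}$, the variable $X(0)$ has a density bounded by
some $a>0$, and $\int_{\R^d}|R(t)|^{1/3}\dd t<\infty$.
\item[(B$'$)] $X$ is Gaussian, $R(0)>0$ and $\int_{\R^d}|R(t)|\dd t<\infty$.
\end{itemize}
Conditions (A) and (B) of \cite{BST} require, in place of integrability, that
$R$ be continuous and $\mathrm{O}(\|t\|_2^{-\alpha})$ with $\alpha>3d$ and
$\alpha>d$, respectively. They therefore imply (A$'$) and (B$'$). Since
$|R|\le R(0)$, both of our conditions give $\theta_0<\infty$.

\subsection{Quasi-associated random fields}

We need three lemmas. In the first one, the set $I$ may lie inside $T$.

\begin{lemma}\label{lem:sampling}
Let $X\in\mathsf{QA}$, let $I\subset\R^d$ be finite and let $T\subset\R^d$ be
bounded and measurable. Then, for real bounded Lipschitz functions $F$ and $h$,
\[
\Bigl|\cov\Bigl(F(X_I),\exp\Bigl\{\ii\int_Th(X(s))\dd s\Bigr\}\Bigr)\Bigr|
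\le2\Lip(F)\Lip(h)\sum_{t\in I}\int_T|R(s-t)|\dd s .
\]
\end{lemma}

\begin{proof}
We may assume that $\nu_d(T)>0$. Take independent points $s_1,\dots,s_N$,
uniformly distributed in $T$ and independent of $X$, and set
\[
H=\int_Th(X(s))\dd s,\qquad H_N=\frac{\nu_d(T)}{N}\sum_{k=1}^Nh(X(s_k)).
\]
Given $X$, the variable $H_N$ has mean $H$ and variance at most
$\nu_d(T)^2\sup h^2/N$. Hence $H_N\to H$ in $L^2$.

Almost surely, the points $s_k$ are distinct and lie outside $I$. Given these
points, $\cos H_N$ and $\sin H_N$ are functions of $(X(s_1),\dots,X(s_N))$
with Lipschitz constants at most $\nu_d(T)\Lip(h)/N$. With
$\xi=F(X_I)-\E F(X_I)$, inequality \eqref{eq:QA} gives
\[
\bigl|\E\bigl(\xi\ee^{\ii H_N}\mid s_1,\dots,s_N\bigr)\bigr|
\le2\Lip(F)\Lip(h)\sum_{t\in I}\frac{\nu_d(T)}{N}\sum_{k=1}^N|R(s_k-t)| .
\]
The expectation of the right-hand side is exactly the asserted bound. So this
bound holds for $|\E\xi\ee^{\ii H_N}|$, and we let $N\to\infty$.
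\end{proof}

For a centered square-integrable random variable $S$, define
\[
\Delta(S)=\bigl|\E\ee^{\ii S}-\exp\{-\E S^2/2\}\bigr| .
\]
The functions $\ee^{\ii x}$ and $\ee^{-x^2/2}$ are $1$-Lipschitz, whence
\begin{equation}\label{eq:stable}
|\Delta(S)-\Delta(S')|\le\E|S-S'|+\bigl|\|S\|_{L^2}-\|S'\|_{L^2}\bigr|
\le2\|S-S'\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $X\in\mathsf{QA}$ with $\theta_0<\infty$, and let $g:\R\to\R$ be a bounded
Lipschitz function. Then $\Delta(S_W(g))\to0$ as $\nu_d(W)\to\infty$.
\end{lemma}

\begin{proof}
Subtracting a constant from $g$, we may assume that $Y(t)=g(X(t))$ is
centered. Let $M$ bound both $|g|$ and $\Lip(g)$. Write $v=\nu_d(W)$,
$S=S_W(g)$, $\tau^2=\E S^2$ and $\varphi(\lambda)=\E\ee^{\ii\lambda S}$ for
$\lambda\in[0,1]$. Since $S=v^{-1/2}\int_WY(t)\dd t$ is bounded,
\begin{equation}\label{eq:ode}
\varphi'(\lambda)+\lambda\tau^2\varphi(\lambda)
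=\frac{\ii}{\sqrt v}\int_W
\E\Bigl[Y(t)\bigl(\ee^{\ii\lambda S}-\ii\lambda\varphi(\lambda)S\bigr)\Bigr]\dd t .
\end{equation}
Fix $\rho>0$ and put $b=\nu_d(B_\rho(0))$. For a given $t\in W$, split
$S=U+V$, where
\[
U=\frac1{\sqrt v}\int_{W\cap B_\rho(t)}Y(s)\dd s,\qquad
V=\frac1{\sqrt v}\int_{W\setminus B_\rho(t)}Y(s)\dd s .
\]
Then we have the identity
\[
\ee^{\ii\lambda S}-\ii\lambda\varphi(\lambda)S
=\underbrace{\ee^{\ii\lambda V}-\ii\lambda\varphi(\lambda)V}_{D_1}
+\underbrace{\ii\lambda U\bigl(\ee^{\ii\lambda S}-\varphi(\lambda)\bigr)}_{D_2}
+\underbrace{\ee^{\ii\lambda S}\bigl(1-\ii\lambda U-\ee^{-\ii\lambda U}\bigr)}_{D_3}.
\]
For $D_1$, apply Lemma~\ref{lem:sampling} with $I=\{t\}$,
$T=W\setminus B_\rho(t)$, $F=g$ and $h=\lambda g/\sqrt v$, together with the
bound $|\E Y(t)Y(s)|\le M^2|R(s-t)|$, $s\ne t$, from \eqref{eq:QA}. This gives
\[
|\E Y(t)D_1|\le|\cov(Y(t),\ee^{\ii\lambda V})|+|\E Y(t)V|
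\le\frac{3M^2\theta_\rho}{\sqrt v}.
\]
For $D_2$, apply Lemma~\ref{lem:sampling} with $I=\{t,s\}$, $s\neq t$, $T=W$,
the same $h$, and $F(x,y)=g(x)g(y)$. As $\Lip(F)\le M^2$,
\[
|\E Y(t)D_2|\le\frac1{\sqrt v}\int_{W\cap B_\rho(t)}
\bigl|\cov\bigl(Y(t)Y(s),\ee^{\ii\lambda S}\bigr)\bigr|\dd s
\le\frac{4M^3b\,\theta_0}{v}.
\]
Finally, $|D_3|\le U^2/2$ and $|U|\le Mb/\sqrt v$, so
$|\E Y(t)D_3|\le M^3b^2/(2v)$.

Insert the three bounds into \eqref{eq:ode} and integrate the derivative of
$\ee^{(\lambda^2-1)\tau^2/2}\varphi(\lambda)$ over $[0,1]$. We obtain
\begin{equation}\label{eq:bound}
\Delta(S)=\Bigl|\int_0^1\ee^{(\lambda^2-1)\tau^2/2}
\bigl(\varphi'(\lambda)+\lambda\tau^2\varphi(\lambda)\bigr)\dd\lambda\Bigr|
\le3M^2\theta_\rho+\frac{M^3b\,(4\theta_0+b/2)}{\sqrt v}.
\end{equation}
Let $v\to\infty$ and then $\rho\to\infty$.
\end{proof}

It remains to pass from Lipschitz functions to indicators. For $f:\R\to\R$ of
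finite total variation $\TV(f)$ and $\gamma>0$, set
\[
f_\gamma(x)=\frac1\gamma\int_0^\gamma f(x+y)\dd y .
\]
This is an average of translates of $f$. It is absolutely continuous, with
derivative $(f(x+\gamma)-f(x))/\gamma$ almost everywhere. Hence
\begin{equation}\label{eq:smooth}
\TV(f_\gamma)\le\TV(f),\qquad\Lip(f_\gamma)\le\TV(f)/\gamma .
\end{equation}
The next proof includes a derivation of the known cube-root covariance bound
\eqref{eq:cube}; for indicators, cf.\ \cite{BPR} and \cite{BS}, Lemma 7.3.4.

\begin{lemma}\label{lem:smooth}
Let $X$ satisfy \textup{(A$'$)} and let $\TV(f)<\infty$. Then
\begin{equation}\label{eq:approx}
\int_{\R^d}|C_f(t)|\dd t<\infty\qquad\text{and}\qquad
\lim_{\gamma\to0+}\int_{\R^d}|C_{f-f_\gamma}(t)|\dd t=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $K=\TV(f)$ and $q=f-f_\gamma$. For $y>0$ one has
$\int_\R|f(x+y)-f(x)|\dd x\le Ky$: this is an equality for monotone $f$, and
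the general case follows from the Jordan decomposition. Therefore
$\E|q(X(0))|\le a\int_\R|q(x)|\dd x\le aK\gamma/2$. For any $h$ of finite
variation, $|h(X(t))-\E h(X(t))|\le\TV(h)$, and so
\begin{equation}\label{eq:error}
|\cov(q(X(s)),h(X(t)))|\le\tfrac12aK\gamma\TV(h),\qquad s,t\in\R^d .
\end{equation}
Now
\[
C_f(t)=C_{f_\gamma}(t)+\cov\bigl(q(X(0)),f(X(t))\bigr)
+\cov\bigl(f_\gamma(X(0)),q(X(t))\bigr).
\]
For $t\ne0$, relations \eqref{eq:QA}, \eqref{eq:smooth} and \eqref{eq:error}
give $|C_f(t)|\le K^2(\gamma^{-2}|R(t)|+a\gamma)$ for every $\gamma>0$.
Letting $\gamma$ decrease to $|R(t)|^{1/3}$, we get
\begin{equation}\label{eq:cube}
|C_f(t)|\le(1+a)\TV(f)^2|R(t)|^{1/3},\qquad t\neq0 .
\end{equation}
This proves the first claim. Since $\TV(q)\le2K$, inequality \eqref{eq:error}
with $h=q$ and inequality \eqref{eq:cube} with $q$ in place of $f$ yield
\[
|C_{f-f_\gamma}(t)|\le K^2\min\bigl\{a\gamma,\ 4(1+a)|R(t)|^{1/3}\bigr\},
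\qquad t\ne0 .
\]
The second claim follows by dominated convergence.
\end{proof}

\begin{theorem}\label{th:uni}
Let $X$ satisfy \textup{(A$'$)}, let $(W_n)$ be VH-growing and let
$\TV(f)<\infty$. Then $C_f$ is integrable,
$\sigma_f^2:=\int_{\R^d}C_f(t)\dd t\ge0$, and
$S_{W_n}(f)\xrightarrow{d}\mathcal N(0,\sigma_f^2)$. In particular, for each
$u\in\R$,
\[
\frac{\nu_d(A_u(X,W_n))-\nu_d(W_n)\P(X(0)\ge u)}{\sqrt{\nu_d(W_n)}}
\xrightarrow{d}\mathcal N(0,\sigma^2(u)),\qquad n\to\infty,
\]
where
$\sigma^2(u)=\int_{\R^d}\cov(\ind\{X(0)\ge u\},\ind\{X(t)\ge u\})\dd t
\in[0,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{eq:stable}, the linearity of $S_W(\cdot)$ and \eqref{eq:var},
\[
\Delta(S_{W_n}(f))\le\Delta(S_{W_n}(f_\gamma))
+2\Bigl(\int_{\R^d}|C_{f-f_\gamma}(t)|\dd t\Bigr)^{1/2}.
\]
Let $n\to\infty$ and then $\gamma\to0+$. Lemma~\ref{lem:ode} and
\eqref{eq:approx} show that $\Delta(S_{W_n}(f))\to0$. Next, $C_f$ is
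integrable by \eqref{eq:approx}, so \eqref{eq:var}, \eqref{eq:overlap} and
dominated convergence give $\E S_{W_n}(f)^2\to\sigma_f^2$. Thus
$\sigma_f^2\ge0$ and $\E\exp\{\ii S_{W_n}(f)\}\to\exp\{-\sigma_f^2/2\}$.
Replacing $f$ by $\lambda f$, we find that
\[
\E\exp\{\ii\lambda S_{W_n}(f)\}\to\exp\{-\lambda^2\sigma_f^2/2\},
\qquad\lambda\in\R .
\]
L\'evy's continuity theorem completes the proof.
\end{proof}

The result for several levels needs no further estimates.

\begin{theorem}\label{th:multi}
Let $X$ satisfy \textup{(A$'$)}, let $(W_n)$ be VH-growing and let
$u_1,\dots,u_r\in\R$. Then
\[
\biggl(\frac{\nu_d(A_{u_l}(X,W_n))-\nu_d(W_n)\P(X(0)\ge u_l)}
{\sqrt{\nu_d(W_n)}}\biggr)_{l=1}^r
\xrightarrow{d}\mathcal N(0,\Sigma),\qquad n\to\infty,
\]
where the possibly degenerate matrix $\Sigma=(\sigma_{lm})_{l,m=1}^r$ is given
by the absolutely convergent integrals
\begin{equation}\label{eq:Sigma}
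\sigma_{lm}=\int_{\R^d}
\cov\bigl(\ind\{X(0)\ge u_l\},\ind\{X(t)\ge u_m\}\bigr)\dd t .
\end{equation}
\end{theorem}

\begin{proof}
Let $f$ and $h$ be the indicators of $[u_l,\infty)$ and $[u_m,\infty)$. As in
the derivation of \eqref{eq:cube}, replacing them by $f_\gamma$ and $h_\gamma$
changes the integrand in \eqref{eq:Sigma} by at most $a\gamma$, in view of
\eqref{eq:error}. For $t\ne0$ its modulus is thus at most
$\inf_{\gamma>0}(\gamma^{-2}|R(t)|+a\gamma)\le(1+a)|R(t)|^{1/3}$. So $\Sigma$
is well defined, and the substitution $t\mapsto-t$ shows that it is symmetric.

For $c\in\R^r$, the scalar product of $c$ and the vector in the statement is
$S_{W_n}(\psi)$ with $\psi(x)=\sum_lc_l\ind\{x\ge u_l\}$, and
$\sigma_\psi^2=c^\top\Sigma c$. Apply Theorem~\ref{th:uni} and the
Cram\'er--Wold device.
\end{proof}

These two theorems contain Theorems 1 and 2 of \cite{BST}. In particular, they
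apply to the shot noise fields for which condition (A) is verified there.

\subsection{Gaussian random fields}

Only in this subsection do we quote results on dependent variables. We use the
following two.
\begin{itemize}
\item[(i)] Every Gaussian random field is quasi-associated (Shashkin
\cite{Shashkin}).
\item[(ii)] If $(\xi,\eta)$ is a Gaussian vector with correlation coefficient
$\varrho$, and $f,h$ are bounded Borel functions, then
$|\cov(f(\xi),h(\eta))|\le|\varrho|\,(\var f(\xi)\var h(\eta))^{1/2}$
(Gebelein \cite{Gebelein}).
\end{itemize}

\begin{theorem}\label{th:gauss}
Theorems \ref{th:uni} and \ref{th:multi} hold with \textup{(B$'$)} in place of
\textup{(A$'$)}.
\end{theorem}

\begin{proof}
By (i), Lemma~\ref{lem:ode} applies. By (ii), the integrals \eqref{eq:Sigma}
converge absolutely, and
$\int_{\R^d}|C_h(t)|\dd t\le C_h(0)\,\theta_0/R(0)$ for every bounded Borel
function $h$. Inequality \eqref{eq:error} uses only the bound $a$ on the
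density of $X(0)$, and it gives $C_{f-f_\gamma}(0)\le a\gamma\TV(f)^2$. Hence
\eqref{eq:approx} holds, and the rest of both proofs is unchanged.
\end{proof}

This gives the convergence in Theorems 3 and 4 of \cite{BST}, where the
integrals \eqref{eq:Sigma} are also expressed in terms of the correlation
function.

\section{Discussion}\label{sec:discussion}

Let us indicate which steps of the earlier proofs have been removed.

\emph{The auxiliary CLT.} In \cite{BST} and \cite{Kampf}, asymptotic normality
is imported from \cite{BS}, Theorem 3.1.12. Here it follows from the three
bounds in the proof of Lemma~\ref{lem:ode}. There is no comparison with
independent blocks, as in Newman's method \cite{Newman}, and even the CLT for
independent summands is not used. In Bolthausen's scheme \cite{Bolthausen},
the analogue of $D_2$ is handled by estimating the variance of a quadratic form
in the field. Here it is one more case of Lemma~\ref{lem:sampling}, because
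that lemma permits $I\subset T$.

\emph{The discretization.} To apply the lattice theorem, one approximates
$W_n$ by unions of unit cubes, bounds the remainder, verifies that the index
sets grow regularly, and carries $(BL,\theta)$-dependence through Riemann sums
and a weak limit. Random sampling replaces all of this. The bound
\eqref{eq:bound} depends on the window only through its volume, and the
boundary enters only in \eqref{eq:overlap}.

\emph{The smoothed variances.} In \cite{BST}, the asymptotic variance of the
smoothed functional is shown separately to converge to $\sigma^2(u)$.
Inequality \eqref{eq:stable} makes this step unnecessary.

\section{Open problems}\label{sec:open}

Lemma~\ref{lem:ode} requires only that $R$ be integrable. The exponent $1/3$
in (A$'$) serves to control covariances of discontinuous functions of the
field at two points, and Theorem~\ref{th:gauss} shows that it can be replaced
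by $1$ in the Gaussian case. We do not know whether it can be increased for
the whole class of stationary quasi-associated fields with a bounded marginal
density.

\end{document}
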